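\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[The optimal rate of nilpotent approximation]{The optimal rate of nilpotent approximation in sub-Riemannian geometry}
\author{Claude}
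\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider vector fields satisfying H\"ormander's condition of depth $N\geq2$, with no assumption on ranks. We show that every Carnot-Carath\'eodory ball of radius $t$, rescaled to unit size, is within Gromov-Hausdorff distance $O(t^\beta)$ of a ball in a nilpotent homogeneous space, locally uniformly in the centre. Here $\beta=1$ if $N=2$ and $\beta=1/N$ if $N\geq3$. The same exponent controls the convergence in Mohsen's theorem on tangent cones. We prove that it is optimal for every $N$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $X_1,\dots,X_m$ be smooth vector fields on a manifold $M$ of dimension $n$, whose iterated brackets of length at most $N$ span every tangent space. We take $N\geq2$. We write $d_{CC}$ for the Carnot-Carath\'eodory metric and $B_t(x,R)$ for the ball of centre $x$ and radius $R$ in $(M,t^{-1}d_{CC})$. Mitchell \cite{Mit} and Bella\"iche \cite{Bel} found the limit of these balls as $t\to0$ with $x$ fixed. Mohsen \cite{Moh} found all the limits which occur when $x$ moves with $t$.

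His answer is the following. Let $\fg$ be the free nilpotent Lie algebra of step $N$ on the symbols $X_1,\dots,X_m$, let $G$ be its simply connected group, and let $\alpha_t$ be its dilations. Let $\natural$ be the linear map sending each bracket of length at most $N$ in $\fg$ to the same bracket of vector fields. Put
$$\natural_t=\natural\circ\alpha_t,\qquad \natural_{x,t}(v)=\natural_t(v)(x),\qquad \fk_{x,t}=\ker(\natural_{x,t}).$$
The subspace $\fk_{x,t}$ has codimension $n$ in $\fg$. By \cite[Theorem A]{Moh}, if $x_k\to x$, $t_k\to0$ and $\fk_{x_k,t_k}\to\fh$ in the Grassmannian, then $\fh$ is the Lie algebra of a connected subgroup $H$, and $(M,t_k^{-1}d_{CC},x_k)$ converges to $G/H$ in the pointed Gromov-Hausdorff sense. We call these limits the \emph{tangent cones} of $M$. That theorem gives no rate of convergence, and neither does the general convergence theorem of \cite{ALN}.

Rates are known in more restricted settings. For fixed $x$, the estimates of \cite[Section 7]{Bel} give the rate $t^{1/N}$, with a constant which depends on $x$. On equiregular manifolds this is locally uniform in $x$; see for instance \cite[Section 4]{HZ}. On equiregular manifolds of step two, Baudoin, Junn\'e and Tewodrose \cite{BJT} trap the rescaled unit ball between tangent balls of radii $1\pm Ct$. On Lie groups, Le Donne, Nicolussi Golo and Tettamanti \cite{LNT} replace $1/N$ by an exponent, at least as large, which depends on the Lie algebra. For one family of singular systems, \cite{VOJL} constructs nilpotent approximations which vary continuously near the singular points. We are not aware of an earlier rate that is uniform near an arbitrary singular point, nor of a proof that $1/N$ is optimal for the Gromov-Hausdorff distance.

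This article settles both questions. Put
$$\beta_2=1,\qquad \beta_N=\frac1N\quad(N\geq3).$$
A \emph{nilpotent homogeneous space} is a quotient $G'/H'$ of a simply connected nilpotent Lie group by a connected subgroup, with the Carnot-Carath\'eodory metric defined by a finite family of generators of the Lie algebra. Its ball of radius $R$ about the coset $H'$ is denoted by $B_{G'/H'}(R)$. Our first result is a quantitative form of Mohsen's theorem.

\begin{thmx}\label{thmA}
Let $K\subseteq M$ be compact and $R>0$. There is $C>0$ such that for all $x\in K$, all $t\in(0,1]$ and every Lie subalgebra $\fh\subseteq\fg$ of codimension $n$,
$$d_{GH}\big(B_t(x,R),B_{G/H}(R)\big)\leq C\big(t+\dist(\fk_{x,t},\fh)\big)^{\beta_N}.$$
\end{thmx}

The term $\dist(\fk_{x,t},\fh)$ may tend to zero slowly along a given sequence. It can be removed by allowing a group of higher step.

\begin{thmx}\label{thmB}
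Let $K\subseteq M$ be compact, $R>0$, and let $G'$ be the free nilpotent group of step $N^{n-1}$ on $m$ generators. There is $C>0$ such that for all $x\in K$ and $t\in(0,1]$, some connected subgroup $H'\subseteq G'$ of codimension $n$ satisfies
$$d_{GH}\big(B_t(x,R),B_{G'/H'}(R)\big)\leq Ct^{\beta_N}.$$
\end{thmx}

The exponent cannot be improved, even at a fixed point and with complete freedom in the choice of the model.

\begin{thmx}\label{thmC}
For every $N\geq2$ there are polynomial vector fields on a Euclidean space, satisfying H\"ormander's condition of depth $N$, and a constant $c>0$, such that for all small $t$ and every nilpotent homogeneous space $G'/H'$, of any dimension and any step,
$$d_{GH}\big(B_t(0,1),B_{G'/H'}(1)\big)\geq ct^{\beta_N}.$$
\end{thmx}

Finally, Theorem \ref{thmB} fails, for every rate, if only tangent cones are allowed as models.

\begin{thmx}\label{thmD}
Let $\varpi:(0,1]\to(0,\infty)$ tend to $0$ at $0$. There are smooth vector fields on $\R^3$, satisfying H\"ormander's condition of depth $2$, and sequences $p_k\to0$, $t_k\to0$, such that
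$$d_{GH}\big(B_{t_k}(p_k,1),B_{G/H}(1)\big)\geq k\,\varpi(t_k)$$
for every $k$ and every tangent cone $G/H$ of this structure.
\end{thmx}

Some comments are in order.
\begin{enumerate}
\item For fixed $x$, the Pl\"ucker coordinates of $\fk_{x,t}$ are monomials in $t$, so $\fk_{x,t}$ is within $O(t)$ of its limit. Theorem \ref{thmA} then gives the rate $t^{\beta_N}$ in Bella\"iche's theorem. Theorem \ref{thmC} shows that this rate is optimal, and hence that the exponent in Theorem \ref{thmA} is optimal.
\item Charts adapted to a point and a scale go back to Nagel, Stein and Wainger \cite{NSW}. For microlocal reductions to representations of nilpotent groups, see Nourrigat \cite{Nou}. The main observation behind Theorem \ref{thmB} is that the singular vectors of $\natural_{x,t}$ satisfy the relations of a Malcev basis up to an error $O(t)$.
\item Theorem \ref{thmC} uses the rigidity of abnormal curves of Martinet type \cite{Mon,LS}. The idea that abnormal curves slow down Gromov-Hausdorff convergence is due to Breuillard and Le Donne \cite{BL}, who studied asymptotic cones. Bodart \cite{Bod} exploited the Engel group in that problem.
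\item Our examples have non-constant rank. We do not determine the optimal exponent within the equiregular class, and we do not claim that the step $N^{n-1}$ is the smallest possible.
\end{enumerate}

\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:pert} states how the metric depends on the vector fields.
\item Section \ref{sec:frames} constructs the models and deduces Theorems \ref{thmA} and \ref{thmB}.
\item Section \ref{sec:proofs} contains the proofs postponed from these two sections.
\item Section \ref{sec:opt} proves Theorem \ref{thmC}.
\item Section \ref{sec:cones} proves Theorem \ref{thmD}.
\end{itemize}

\textbf{Notations and Conventions.}
\begin{itemize}
\item For a family $Y=(Y_1,\dots,Y_m)$ of vector fields, a $Y$-path is a solution of $\dot\gamma=\sum\omega_iY_i(\gamma)$. Its length is $\int|\omega|$, where $|\omega|$ is the Euclidean norm of the control. The resulting distance is $d_Y$, with balls $B_Y(p,R)$.
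\item Balls are closed, carry the restricted metric, and are pointed at their centres. The distance $d_{GH}$ is half the infimum of the distortions of correspondences which relate the centres. For two balls of radius $R$ it is at most $R$.
\item As in \cite{Moh}, Lie algebras consist of right invariant vector fields. The left action of $G$ on $G/H$ therefore induces a Lie algebra homomorphism from $\fg$ to vector fields.
\item We fix a scalar product on $\fg$. The distance between two subspaces is the operator norm of the difference of the orthogonal projections.
\end{itemize}

\section{Perturbations of the Carnot-Carath\'eodory metric}\label{sec:pert}
\begin{dfn}
Let $\Omega\subseteq\R^n$ be open and $L\geq1$. A family $Y$ of $m$ smooth vector fields on $\Omega$ is \emph{$L$-regular} if $\|Y_i\|_{C^{N+2}(\Omega)}\leq L$ for all $i$ and if, at each point, every $\xi\in\R^n$ is a combination of brackets of the $Y_i$ of length at most $N$ with coefficients bounded by $L|\xi|$.
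\end{dfn}

\begin{prop}\label{prop:pert}
Let $Q\subseteq\Omega$ be compact. There are $C,\eps_0>0$, depending only on $n,m,N,L$ and the distance from $Q$ to $\R^n\setminus\Omega$, with the following property. Let $Y,Y'$ be $L$-regular, with $\sup_\Omega|Y_i-Y_i'|\leq\eps\leq\eps_0$ for all $i$.
\begin{enumerate}
\item If a $Y'$-path in $Q$ of length $\ell\leq L$ joins $p$ to $q$, then $d_Y(p,q)\leq\ell+C(\eps\ell)^{1/N}$.
\item If moreover $N=2$, then $d_Y(p,q)\leq\ell+C\eps$.
\item If $5R\leq L$ and all $Y$-paths and $Y'$-paths of length at most $5R$ from $o$ stay in $Q$, then $d_{GH}(B_Y(o,R),B_{Y'}(o,R))\leq C\eps^{\beta_N}$.
\end{enumerate}
\end{prop}

Part 1 is classical. Part 2 is a uniform version of the Lipschitz regularity of the squared distance in step two, due to Agrachev and Lee \cite{AL}; compare also \cite{BJT}. We give proofs in Section \ref{sec:proofpert} because the uniformity is essential here. Under the hypothesis of Part 3, distances between points of the two balls do not change if $\Omega$ is embedded in a larger manifold to which the fields extend.

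\section{Adapted frames and nilpotent models}\label{sec:frames}
Theorems \ref{thmA} and \ref{thmB} are local, and trivial for $t$ bounded below. We may therefore assume that $M$ is an open subset of $\R^n$.

A \emph{frame} is an orthonormal family $e=(e_1,\dots,e_n)$ in $\fg$. It defines subspaces $\fs_0=\fg$ and $\fs_j=\{e_1,\dots,e_j\}^\perp$.

\begin{dfn}\label{dfn:adapted}
A frame is \emph{$\eps$-adapted} to $(x,t)$ if
\begin{enumerate}
\item $|\langle[v,w],e_j\rangle|\leq\eps|v||w|$ for all $j$ and all $v,w\in\fs_{j-1}$;
\item $\dist(\fs_n,\fk_{x,t})\leq\eps$.
\end{enumerate}
\end{dfn}

\textbf{The model of a frame.} For $w\in\fg$ and $u\in\R^n$, define recursively
\begin{equation}\label{eq:rec}
w_0=w,\qquad c_j=\langle w_{j-1},e_j\rangle,\qquad w_j=\exp(u_j\ad e_j)(w_{j-1}-c_je_j).
\end{equation}
Then $c_j$ is a polynomial in $u_1,\dots,u_{j-1}$, of degree at most $N-1$ in each variable. Put $\hat Y_w=\sum_jc_j\partial_{u_j}$. The \emph{model} of $e$ is the family $\hat Y=(\hat Y_{X_1},\dots,\hat Y_{X_m})$ on $\R^n$. In general $w\mapsto\hat Y_w$ does not preserve brackets.

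\begin{theorem}\label{thm:model}
Let $K\subseteq M$ be compact. There are $R_0,\eps_1,C>0$ such that the following holds. If $x\in K$, if $e$ is $\eps$-adapted to $(x,t)$, and if $\eps+t\leq\eps_1$, then the model of $e$ satisfies H\"ormander's condition at $0$, and
$$d_{GH}\big(B_t(x,R_0),B_{\hat Y}(0,R_0)\big)\leq C(\eps+t)^{\beta_N}.$$
\end{theorem}

\begin{prop}\label{prop:frames}
\begin{enumerate}
\item Let $\fh\subseteq\fg$ be a subalgebra of codimension $n$. There is a frame which is $\dist(\fk_{x,t},\fh)$-adapted to every $(x,t)$ and for which $(\R^n,d_{\hat Y},0)$ is isometric to $(G/H,H)$.
\item There is $C>0$ such that every $(x,t)\in K\times(0,1]$ has a $Ct$-adapted frame.
\item If a model satisfies H\"ormander's condition at $0$, then the set of points at finite distance from $0$ is isometric, as a pointed space, to $G'/H'$. Here $G'$ is as in Theorem \ref{thmB} and $H'$ is a connected subgroup of codimension $n$.
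\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Let $R=R_0$. If $\eps+t\leq\eps_1$, Theorem \ref{thmA} follows from Theorem \ref{thm:model} and Proposition \ref{prop:frames}.1, and Theorem \ref{thmB} follows from Theorem \ref{thm:model} and Proposition \ref{prop:frames}.2--3. Otherwise the bound $d_{GH}\leq R$ suffices.

For general $R$, put $\lambda=R/R_0$. The ball $B_t(x,R)$ is $B_{\lambda t}(x,R_0)$ with distances multiplied by $\lambda$. The map $\alpha_\lambda$ induces a bijection $G/\alpha_{1/\lambda}(H)\to G/H$ which multiplies distances by $\lambda$, and likewise for $G'$. Finally $\fk_{x,\lambda t}=\alpha_{1/\lambda}(\fk_{x,t})$, and $\alpha_{1/\lambda}$ is Lipschitz on the Grassmannian.
\end{proof}

\section{Proofs for Sections \ref{sec:pert} and \ref{sec:frames}}\label{sec:proofs}
\subsection{Proof of Proposition \ref{prop:pert}}\label{sec:proofpert}
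Let $Y_I$ be a bracket of length $l\leq N$ and let $s$ be small. The corresponding iterated commutator of flows is a $Y$-path of length $O(|s|^{1/l})$ from a point $a$ to $a+sY_I(a)+O(|s|^{1+1/l})$. By concatenation, for small $\xi$ we reach $a+\xi+O(|\xi|^{1+1/N})$ with length $O(|\xi|^{1/N})$. The error is at most $|\xi|/2$, so iteration gives
\begin{equation}\label{eq:holder}
d_Y(a,a+\xi)\leq C|\xi|^{1/N}
\end{equation}
for $a$ near $Q$ and $\xi$ small.

\textbf{Part 1.} Parametrise the given path on $[0,1]$ by a control $\omega$ with $|\omega|=\ell$. By Gronwall's lemma, the $Y$-path from $p$ with control $\omega$ stays within $C\eps\ell$ of it. Now apply \eqref{eq:holder} to the two endpoints.

\textbf{Part 2.} Let $E(\omega)$ be the endpoint of the $Y$-path from $p$ with control $\omega\in L^2([0,1],\R^m)$. Suppose that $\|\omega\|_2\leq L+1$ and that this path stays near $Q$. We claim that for every $\xi$ with $\delta=|\xi|$ small, there is $h$ with
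\begin{equation}\label{eq:step}
\begin{gathered}
|E(\omega+h)-E(\omega)-\xi|\leq\delta/2,\\
\|h\|_1\leq C\sqrt\delta,\qquad\|\omega+h\|_2^2\leq\|\omega\|_2^2+C\delta.
\end{gathered}
\end{equation}
Put $a=E(\omega)$. We take $h$ supported in $J=[1-\tau,1]$, with $\tau$ to be fixed. Let $Y_i^s$ be the push-forward of $Y_i$ by the flow of the control $\omega$ from time $s$ to time $1$. For $s\in J$, these fields are bounded in $C^2$ near $a$, and $\|Y_i^s-Y_i\|_{C^1}\leq C\sqrt\tau$. The point $E(\omega+h)$ is the endpoint of the integral curve of $\sum h_i(s)Y_i^s$ starting at $a$. Hence
\begin{multline}\label{eq:taylor}
E(\omega+h)=a+\sum_i\int h_i(s)Y_i^s(a)\,ds\\
+\sum_{i,j}\iint_{s'<s}h_i(s')h_j(s)\,DY_j^s(a)Y_i^{s'}(a)\,ds'ds+O(\|h\|_1^3).
\end{multline}
Write $\xi=\sum b_iY_i(a)+\sum_{i<j}b_{ij}[Y_i,Y_j](a)$ with coefficients $O(\delta)$. Choose disjoint intervals $J_{ij}\subseteq J$ of length $\tau/m^2$. Identify $J_{ij}$ affinely with $[0,1]$, and the $(i,j)$ coordinate plane of $\R^m$ with $\mathbb C$. Consider the loops
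$$s\mapsto\sum_{k=1}^{n+1}z_k\exp(\pm2\pi\sqrt{-1}\,ks),\qquad z_k\in\mathbb C,$$
where the sign is that of $b_{ij}$. Such a loop has signed area $\pm\pi\sum k|z_k|^2$. The loops form a real vector space of dimension $2n+2$. So one of them has area $b_{ij}$ and a velocity $h^{ij}$, supported in $J_{ij}$, which satisfies the $n+1$ linear conditions
$$\sum_k\int h_k^{ij}(s)Y_k^s(a)\,ds=0,\qquad\langle h^{ij},\omega\rangle_{L^2}=0.$$
It satisfies $\|h^{ij}\|_1\leq C\sqrt\delta$ and $\|h^{ij}\|_2^2\leq C\delta/\tau$, with $C$ independent of $\tau$.

Let $h=\tau^{-1}(b_1,\dots,b_m)1_J+\sum_{i<j}h^{ij}$. The linear term in \eqref{eq:taylor} is $\sum b_iY_i(a)+O(\sqrt\tau\delta)$. In the quadratic term, replace $Y_i^s$ by $Y_i$ and drop the first summand of $h$. This costs $O(\sqrt\tau\delta+\delta^{3/2})$. Since the loops are closed, what remains is $\sum b_{ij}[Y_i,Y_j](a)$. Thus
$$|E(\omega+h)-a-\xi|\leq C(\sqrt\tau\delta+\delta^{3/2}).$$
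Orthogonality gives $\|\omega+h\|_2^2\leq\|\omega\|_2^2+C\delta/\tau$. Fixing $\tau$ small proves \eqref{eq:step}.

Start from the control of Part 1, whose endpoint misses $q$ by at most $C\eps\ell$, and iterate \eqref{eq:step}. The errors decrease geometrically. The paths move by $O(\sqrt\eps)$ in total, so they stay near $Q$. The length of a path is at most the $L^2$ norm of its control. In the limit, using \eqref{eq:holder}, we obtain $d_Y(p,q)^2\leq\ell^2+C\eps\ell$. This gives Part 2.

\textbf{Part 3.} Let $\delta=C\eps^{\beta_N}$ bound the errors in Parts 1 and 2. We may assume $2\delta\leq R$. Nearly minimising $Y'$-paths between points of $B_{Y'}(o,2R)$ stay in $Q$, so $d_Y\leq d_{Y'}+\delta$ on that ball. The same holds with $Y$ and $Y'$ exchanged. Hence $B_Y(o,R)\subseteq B_{Y'}(o,R+\delta)$, and conversely, and $|d_Y-d_{Y'}|\leq\delta$ on the union of the two balls of radius $R$. Relate $p\in B_Y(o,R)$ to $q\in B_{Y'}(o,R)$ when $d_Y(p,q)\leq3\delta$. Both metrics are length metrics, so this is a correspondence. Its distortion is at most $7\delta$.\qed

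\subsection{Proof of Theorem \ref{thm:model}}
We work on a fixed compact neighbourhood of $K$. In this subsection, $O(\cdot)$ denotes a bound in every $C^k$ norm, uniform in $x,t,e$ and in the unit vectors of $\fg$ involved. For example, $\natural_t(v)=O(t)$.

\begin{lem}\label{lem:flow}
There is a smooth family of bilinear maps $\Gamma_t(p):\fg\times\fg\to\fg$, with $\Gamma_t=O(1)$ for $t\leq1$, such that
\begin{equation}\label{eq:bracket}
[\natural_t(v),\natural_t(w)](p)=\natural_{p,t}\big([v,w]+t\Gamma_t(p)(v,w)\big).
\end{equation}
If $\varphi^s$ is the flow of $\natural_t(v)$, with $|v|,|s|\leq1$ and $t$ small, then
\begin{equation}\label{eq:flow}
(d\varphi^s_p)^{-1}\circ\natural_{\varphi^s(p),t}=\natural_{p,t}\circ A(s,p),\qquad A(s,p)=\exp(s\ad v)+O(t).
\end{equation}
\end{lem}
\begin{proof}
Let $v,w$ be homogeneous of degrees $i,j$. If $i+j\leq N$, take $\Gamma_t(v,w)=0$. Otherwise $[v,w]=0$. Since $\natural_{p,1}$ is surjective, $[\natural(v),\natural(w)](p)=\natural_{p,1}(\xi(p))$ for a smooth $\fg$-valued function $\xi$, bilinear in $(v,w)$. Take $\Gamma_t(v,w)=t^{i+j-1}\alpha_{1/t}(\xi)$. This is bounded because $i+j-1\geq N$.

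Let $T(s)$ be the left side of \eqref{eq:flow}. By \eqref{eq:bracket},
$$T'(s)=T(s)\circ\big(\ad v+t\Gamma_t(\varphi^s(p))(v,\cdot)\big).$$
Let $A$ be the solution of the same linear equation in $\mathrm{End}(\fg)$ with $A(0,p)=\mathrm{Id}$. Then $T(s)=T(0)A(s,p)$, and $A$ has the stated form.
\end{proof}

\textbf{The chart.} Let $\varphi_j^s$ be the flow of $\natural_t(e_j)$. For $|u|\leq1$, put
$$\Phi(u)=\varphi_1^{u_1}\circ\dots\circ\varphi_n^{u_n}(x).$$
Let $D_u$ be the differential at $x$ of $\varphi_1^{u_1}\circ\dots\circ\varphi_n^{u_n}$. Let $A_j$ be the map in \eqref{eq:flow} for $v=e_j$, $s=u_j$ and $p=\varphi_{j+1}^{u_{j+1}}\circ\dots\circ\varphi_n^{u_n}(x)$. Thus $A_j=\hat A_j+O(t)$, where $\hat A_j=\exp(u_j\ad e_j)$. Repeated use of \eqref{eq:flow} gives
\begin{equation}\label{eq:chart}
\begin{aligned}
D_u^{-1}\natural_{\Phi(u),t}(w)&=\natural_{x,t}(A_n\cdots A_1w),\\
D_u^{-1}\partial_j\Phi(u)&=\natural_{x,t}(A_n\cdots A_{j+1}e_j).
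\end{aligned}
\end{equation}
Identify $S=\mathrm{span}(e_1,\dots,e_n)$ with $\R^n$. For $\eps\leq1/2$, Definition \ref{dfn:adapted}.2 shows that $S$ is complementary to $\fk_{x,t}$. It also shows that the projection $P:\fg\to S$ along $\fk_{x,t}$ satisfies $\|P\|\leq2$ and $\|P|_{\fs_n}\|\leq2\eps$.

Let $\mathsf B(u)$ be the matrix with columns $PA_n\cdots A_{j+1}e_j$. Then $\mathsf B=O(1)$ and $\mathsf B(0)=\mathrm{Id}$. So $\mathsf B^{-1}=O(1)$ on a ball $\{|u|<\rho\}$ of uniform radius. By \eqref{eq:chart}, $\Phi$ is a local diffeomorphism there, and
\begin{equation}\label{eq:Y}
Y_w:=\Phi^*\natural_t(w)=\mathsf B^{-1}PA_n\cdots A_1w=O(1),\qquad Y_{e_j}(0)=\partial_{u_j}.
\end{equation}
Each $Y_{e_j}$ is a combination, with bounded coefficients, of brackets of length at most $N$ of the fields $Y_{X_i}=\Phi^*(tX_i)$. After shrinking $\rho$, the family $Y=(Y_{X_1},\dots,Y_{X_m})$ is therefore $L$-regular, with $L$ uniform.

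\textbf{Injectivity.} By \eqref{eq:Y} and the inverse function theorem, there is a uniform $\rho'<\rho$ such that any two points $u,u'$ of $\Omega=\{|u|<\rho'\}$ are joined in time one, within $\{|u|<\rho\}$, by an integral curve of some $Y_w$ with $|w|\leq1$. Suppose $\Phi(u)=\Phi(u')$. The image $\gamma$ of this curve is a closed integral curve of $\natural_t(w)$. Thus $\int_0^1\dot\gamma=0$ and $|\ddot\gamma|\leq Ct|\dot\gamma|$, so $\sup|\dot\gamma|\leq Ct\sup|\dot\gamma|$. (This is the usual argument for bounding periods; see \cite{Yor}.) For small $t$, the curve $\gamma$ is constant. Since $\Phi$ is a local diffeomorphism, $u=u'$. So $\Phi$ embeds $\Omega$ in $M$.

\textbf{Comparison with the model.} By \eqref{eq:rec}, $\hat A_jw_{j-1}=c_je_j+w_j$. Hence
\begin{equation}\label{eq:telescope}
\hat A_n\cdots\hat A_1w=\sum_jc_j\hat A_n\cdots\hat A_{j+1}e_j+w_n.
\end{equation}
If $v\in\fs_j$ and $i\leq j$, then $e_j$ and $v$ belong to $\fs_{i-1}$. So Definition \ref{dfn:adapted}.1 gives $\dist([e_j,v],\fs_j)\leq C\eps|v|$. It follows that, for every $v\in\fg$,
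$$\dist(\hat A_jv,\fs_j)\leq C\big(\dist(v,\fs_j)+\eps|v|\big).$$
Also $\dist(w_{j-1}-c_je_j,\fs_j)=\dist(w_{j-1},\fs_{j-1})$. By induction $\dist(w_n,\fs_n)\leq C\eps$, and so $|Pw_n|\leq C\eps$ for $|u|\leq1$. Since $Pw_n$ is a polynomial of bounded degree, $Pw_n=O(\eps)$. Applying $P$ to \eqref{eq:telescope}, we find
$$PA_n\cdots A_1w=\mathsf B\,(c_1,\dots,c_n)^{T}+O(\eps+t).$$
By \eqref{eq:Y}, this means that $Y_w-\hat Y_w=O(\eps+t)$ on $\Omega$.

In particular $\hat Y$ is uniformly regular on $\Omega$ when $\eps+t$ is small. Choose $R_0$ so small that paths of length at most $5R_0$ from $0$, for either family, stay in $\{|u|\leq\rho'/2\}$. The theorem now follows from Proposition \ref{prop:pert}.3.\qed

\subsection{Proof of Proposition \ref{prop:frames}}
\textbf{Part 1.} A proper subalgebra of a nilpotent Lie algebra is contained in a hyperplane which contains the derived algebra. So there is a chain of subalgebras $\fg=\fs_0\supset\dots\supset\fs_n=\fh$, each of codimension one in the previous one, with $[\fs_{j-1},\fs_{j-1}]\subseteq\fs_j$. Let $e_j$ be a unit vector of $\fs_{j-1}$ orthogonal to $\fs_j$. This frame is adapted as claimed.

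The group $\exp(\fs_{j-1})$ is the semidirect product of $\exp(\R e_j)$ and $\exp(\fs_j)$. Hence $u\mapsto\exp(u_1e_1)\cdots\exp(u_ne_n)H$ is a diffeomorphism from $\R^n$ to $G/H$. On $G/H$, formula \eqref{eq:chart} holds with $A_j=\hat A_j$, and with $\natural_{x,t}$ replaced by the quotient map $\fg\to\fg/\fh$. Moreover $w_j\in\fs_j$ for all $j$, so $w_n\in\fh$. By \eqref{eq:telescope}, the vector field on $G/H$ generated by $w$ pulls back to $\hat Y_w$.

\textbf{Part 2.} Take a singular value decomposition
$$\natural_{x,t}(v)=\sum_{j=1}^n\lambda_j\langle v,e_j\rangle f_j,\qquad\lambda_1\geq\dots\geq\lambda_n>0,$$
where $e$ is a frame and $(f_j)$ is an orthonormal basis of $\R^n$. Then $\fs_n=\fk_{x,t}$. Let $v,w\in\fs_{j-1}$ be unit vectors. The fields $\natural_t(v)$ and $\natural_t(w)$ have norm at most $\lambda_j$ at $x$, and their derivatives are bounded by $Ct$. Therefore
$$\big|[\natural_t(v),\natural_t(w)](x)\big|\leq Ct\lambda_j.$$
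Taking the component along $f_j$ in \eqref{eq:bracket} gives
$$\lambda_j\big|\big\langle[v,w]+t\Gamma_t(x)(v,w),e_j\big\rangle\big|\leq Ct\lambda_j.$$
Dividing by $\lambda_j$, we get $|\langle[v,w],e_j\rangle|\leq Ct$.

\textbf{Part 3.} Give $u_j$ the weight $N^{j-1}$. Then $c_j$ has weighted degree at most $(N-1)\sum_{i<j}N^{i-1}=N^{j-1}-1$. So each field of the model lowers the weighted degree of polynomials, and brackets of length greater than $N^{n-1}$ vanish. All fields in the Lie algebra they generate are triangular and polynomial, so their flows are complete and polynomial in time. Thus $G'$ acts on $\R^n$.

If $\exp(w)$ fixes $0$, then $s\mapsto\exp(sw)\cdot0$ is periodic and polynomial, hence constant. So the stabiliser $H'$ of $0$ is connected. It has codimension $n$ by H\"ormander's condition at $0$. The orbit map identifies $G'/H'$, with its generating fields, with the set of points reachable from $0$.\qed

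\section{Optimality of the exponent}\label{sec:opt}
The only property of the models that we use is the following.

\begin{lem}\label{lem:move}
A nilpotent homogeneous space of positive dimension has an isometry which moves the base point by exactly $1/10$.
\end{lem}
\begin{proof}
Choose $w$ in the normaliser of $\fh'$ but not in $\fh'$. The maps $gH'\mapsto g\exp(sw)H'$ commute with the action of $G'$, so they are isometries. The curve $\exp(sw)H'$ leaves every compact set, and balls are compact. So some $s$ gives the required displacement.
\end{proof}

In both examples below, a dilation identifies $t^{-1}d_{CC}$ with a metric $d_t$, and $d_t$ is also defined for $t=0$. We write $B_t(p,R)$ for its balls.

Suppose that Theorem \ref{thmC} fails for the example. Then along a sequence $t\to0$, the ball $B_t(0,1)$ is at distance $o(r)$ from the unit ball of a nilpotent homogeneous space, where $r=t^{\beta_N}$. From now on objects are sequences. We suppress the index and pass to subsequences freely. Conjugating the isometry of Lemma \ref{lem:move} by the correspondences, we obtain maps $\phi:B_t(0,1/2)\to B_t(0,1)$ such that
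\begin{enumerate}
\item[(a)] $\phi$ changes distances by $o(r)$, uniformly;
\item[(b)] every point of $B_t(\phi(0),1/3)$ is within $o(r)$ of the image of $\phi$, uniformly;
\item[(c)] $d_t(0,\phi(0))\to1/10$.
\end{enumerate}
We show that no such maps exist. We use the local form of the Myers-Steenrod theorem: a distance preserving map between Riemannian manifolds of the same dimension is a smooth local isometry.

\subsection{Depth two}
Take $\partial_x$, $x\partial_y$, $y\partial_y$ on $\R^2$. The dilation $(x,y)\mapsto(tx,t^2y)$ shows that $d_t$ is defined by $\partial_x$, $x\partial_y$, $ty\partial_y$. Away from the origin it is the Riemannian metric $dx^2+F^{-2}dy^2$, where $F=(x^2+t^2y^2)^{1/2}$. Here $r=t$. Choose $\rho=o(t)$ such that the error in (a) is $o(\rho)$.

The ball $B_t(0,\rho)$, rescaled by $\rho^{-1}$, is the unit ball of $d_{t\rho}$. It converges to the unit ball of the Grushin plane $(\R^2,d_0)$, whose curvature is $-2/x^2$.

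By (c) and the inequality $d_t\leq d_0$, the point $p=\phi(0)$ stays away from the origin. So $F(p)\geq ct$ for some $c>0$. Along unit speed paths in a bounded region, $|\dot F|\leq1+tF\leq2$ for small $t$. Hence $F/F(p)\to1$ uniformly on $B_t(p,10\rho)$. Thus $B_t(p,2\rho)$, rescaled by $\rho^{-1}$, converges to a Euclidean disc. In the limit $\phi$ gives a distance preserving map from the Grushin ball into the Euclidean plane, which is impossible.

\subsection{The example in higher depth}
Let $N\geq3$, so that $t=r^N$. On $\R^6$, with coordinates $(x,s,y,u,z,v)$, consider
\begin{gather*}
X_1=\partial_x,\qquad X_2=\partial_s,\qquad X_3=\partial_u,\qquad X_5=u^{N-1}\partial_v,\\
X_4=x\partial_y+u^2\partial_z+t\big(z\partial_z+(v+s^{N-2}y+s^{N-3}z)\partial_v\big).
\end{gather*}
The example is the family with $t=1$. The dilation with weights $(1,1,2,1,3,N)$ identifies $t^{-1}d_{CC}$ with the metric $d_t$ of the family with parameter $t$. For every $t$,
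$$[X_1,X_4]=\partial_y,\qquad(\ad X_3)^2X_4=2\partial_z,\qquad(\ad X_3)^{N-1}X_5=(N-1)!\,\partial_v.$$
So H\"ormander's condition of depth $N$ holds, uniformly on bounded sets.

Put $w=(z,v)$ and $\Sigma=\{u=0\}$. Let $\bB$ be $\R^3$ with the fields $\partial_x,\partial_s,x\partial_y$, and let $\pi:\R^6\to\bB$ be the projection on $(x,s,y)$. On $\{x\neq0\}$, the metric of $\bB$ is $dx^2+ds^2+\theta^2$, where $\theta=dy/x$. Denote by $b$ and $e$ the controls of $X_4$ and $X_5$. Along a path,
\begin{equation}\label{eq:w}
\dot w=(u^2b,\,u^{N-1}e)+tb\,\Psi,\qquad\Psi(s,y,w)=(z,\ v+s^{N-2}y+s^{N-3}z),
\end{equation}
and $b=\theta(\dot\gamma)$ where $x\neq0$.

Paths of bounded length from a bounded set stay bounded. By Proposition \ref{prop:pert}.1, $d_t\to d_0$ uniformly on bounded sets, and for bounded sequences
\begin{equation}\label{eq:small}
d_t(p,q)=d_0(p,q)+o(r)\qquad\text{whenever }d_0(p,q)\to0.
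\end{equation}
For $t=0$, the fields $\partial_z$ and $\partial_v$ are central, and commutators of flows give
\begin{equation}\label{eq:vert}
d_0\big(p,\,p+(0,0,0,0,\zeta,\nu)\big)\leq C\big(|\zeta|^{1/3}+|\nu|^{1/N}\big).
\end{equation}
Conversely, by \eqref{eq:w},
\begin{equation}\label{eq:sep}
|z(p)-z(q)|\leq d_0(p,q)^3,\qquad|v(p)-v(q)|\leq d_0(p,q)^N\qquad(p\in\Sigma).
\end{equation}

\begin{lem}\label{lem:mark}
For every sequence $p\in B_t(0,1/5)$, we have $|u(\phi(p))|\leq|u(p)|+o(r)$.
\end{lem}
\begin{proof}
The function $|u|$ is the distance to $\Sigma$. So it suffices to treat sequences $p\in\Sigma\cap B_t(0,2/5)$. Suppose that $|u(\phi(p))|\geq4\rho$, where $\rho$ is a fixed positive multiple of $r$. Fix a small $\delta>0$.

Translate $p$ in the coordinates $x,s,z,v$ by the points of a grid with spacings $\delta\rho,\delta\rho,(\delta\rho)^3,(\delta\rho)^N$. By \eqref{eq:vert} and \eqref{eq:sep}, we find at least $c\delta^{-5-N}\geq c\delta^{-8}$ points of $B_0(p,\rho)$ with mutual distances at least $\delta\rho$. By (a) and \eqref{eq:small}, their images eventually lie in $B_0(\phi(p),2\rho)$ and have mutual distances at least $\delta\rho/2$.

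By \cite[Theorems 1 and 4]{NSW}, the volume of a small ball of radius $\rho$ is comparable, locally uniformly in the centre, to $\sum|\det(X_{I_1},\dots,X_{I_6})|\rho^{|I_1|+\dots+|I_6|}$. The sum is over brackets of length at most $N$, evaluated at the centre. For $d_0$ this is comparable to
$$\rho^7\,(|u|+\rho)^N\,(|x|+|u|+\rho).$$
On $B_0(\phi(p),2\rho)$, the functions $|u|$ and $|x|+|u|$ are at least $2\rho$ and are comparable to their values at $\phi(p)$. So each of the disjoint balls of radius $\delta\rho/5$ about the image points has at least $c\delta^7$ times the volume of $B_0(\phi(p),3\rho)$. Thus there are at most $C\delta^{-7}$ image points. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Confined pairs}
Call an open ball of $\bB$ \emph{convex} if it lies in $\{x\neq0\}$, any two of its points are joined by a unique minimiser, this minimiser lies in the ball, and the distance is smooth off the diagonal of the ball. Small balls about points with $x\neq0$ are convex. A \emph{segment} is a minimiser $\sigma$ in a convex ball such that $\theta(\dot\sigma)$ does not vanish.

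\begin{dfn}
A \emph{pair over} a segment $\sigma$ is a sequence $(p,q)\in\Sigma\times\Sigma$ such that $\pi(p)$ and $\pi(q)$ tend to the initial and final points of $\sigma$, and $w(p)$ and $w(q)$ tend to a common limit $w_0$. Its \emph{defect} is
$$(\zeta,\nu)=w(q)-w(p)-t\int_\sigma\Psi(\cdot,w_0)\,\theta.$$
Put $\ex(a)=d_t(p,a)+d_t(a,q)-d_t(p,q)$. The pair is \emph{confined} if there is $C$ such that $|u(a)|\leq C\ex(a)+o(r)$ for every sequence $a$ with $\ex(a)=O(r)$.
\end{dfn}

Confinement is expressed by the metric and the set $\Sigma$ alone. The next proposition shows that it detects the term of order $t$ in \eqref{eq:w}.

\begin{prop}\label{prop:conf}
A pair over a segment is confined if and only if $\zeta=o(r^3)$ and $\nu=o(r^N)$.
\end{prop}
\begin{proof}
Exchanging $p$ and $q$ if necessary, we assume $\theta(\dot\sigma)>0$. Let $\sigma'$ be the unit speed minimiser from $\pi(p)$ to $\pi(q)$, and let $L$ be its length.

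Consider paths from $p$ of bounded length, whose projections tend uniformly to $\sigma$, and along which $w\to w_0$ uniformly. Line integrals of smooth forms converge along such projections. So by \eqref{eq:w}, the change in $w$ along these paths is
\begin{equation}\label{eq:change}
\Big(\int u^2b,\int u^{N-1}e\Big)+t\int_\sigma\Psi(\cdot,w_0)\,\theta+o(t).
\end{equation}
Apply this to the lift of $\sigma'$ with $u=0$ and $e=0$. Correct its endpoint using \eqref{eq:vert} and \eqref{eq:small}. We obtain
\begin{equation}\label{eq:upper}
L\leq d_t(p,q)\leq L+C\big(|\zeta|^{1/3}+|\nu|^{1/N}\big)+o(r).
\end{equation}
In particular $d_t(p,q)-L\to0$.

\textbf{Nearly minimising paths.} Let $\gamma$ be a path from $p$ to $q$ with control $|\omega|=1$ and length $L+\cE$, where $\cE\to0$. Its projection tends uniformly to $\sigma$. Let $f$ be the distance in $\bB$ from the point obtained by prolonging $\sigma'$ backwards by a small fixed length. On a fixed neighbourhood of $\sigma$, the function $f$ is smooth, $|\nabla f|=1$, and $\theta(\nabla f)\geq2\kappa$ for a constant $\kappa>0$. Also $f(\pi(q))-f(\pi(p))=L$. Regard $\nabla f$ as a control whose components on $X_3$ and $X_5$ vanish. Then
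$$\int|\omega-\nabla f|^2=2\cE.$$
So $\int(\dot u^2+e^2)\leq2\cE$, and the set $\{b<\kappa\}$ has measure at most $C\cE$. Put $h=\max_\gamma|u|$ and $A=\int u^2$. Then $h\to0$, and \eqref{eq:change} applies to $\gamma$. It gives $\zeta=\int u^2b+o(t)$ and $\nu=\int u^{N-1}e+o(t)$. We have $\int u^2b\geq\kappa A-Ch^2\cE$. Since $u$ is $1$-Lipschitz and starts at $0$, we also have $A\geq h^3/3$. Therefore
\begin{equation}\label{eq:A}
\begin{gathered}
h^3/3\leq A\leq C(\zeta_++h^2\cE)+o(t),\qquad|\zeta|\leq A+o(t),\\
|\nu|\leq h^{N-2}(2A\cE)^{1/2}+o(t),
\end{gathered}
\end{equation}
where $\zeta_+=\max(\zeta,0)$.

\textbf{Sufficiency.} Suppose $\zeta=o(r^3)$ and $\nu=o(r^N)$. Then $d_t(p,q)=L+o(r)$ by \eqref{eq:upper}. If $\ex(a)=O(r)$, let $\gamma$ be a minimiser from $p$ to $a$ followed by a minimiser from $a$ to $q$. It has $\cE=\ex(a)+o(r)$. By \eqref{eq:A}, $h^3\leq Ch^2\cE+o(r^3)$. So $|u(a)|\leq h\leq C\ex(a)+o(r)$.

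\textbf{Necessity.} Suppose that the pair is confined, and let $\gamma$ be a minimiser from $p$ to $q$. Then $h=o(r)$. Put $\cE'=\cE+r$. We claim that
\begin{equation}\label{eq:claim}
\zeta_+=o(r^2\cE').
\end{equation}
Otherwise, along a subsequence, $\zeta\geq\mu r^2\cE'\geq\mu r^3$ for a constant $\mu>0$. By \eqref{eq:A}, $A\leq C\zeta$ and $\zeta=o(r^2)$.

Fix $\lambda>0$ and put $H=\lambda r$. We build a second path from $p$, lying over $\sigma'$, by setting
$$u(\tau)=H\big(1-|\tau-L/2|/\ell\big)_+,\qquad e(\tau)=\frac{\nu\,u(\tau)^{N-1}}{\int u^{2N-2}}\qquad(0\leq\tau\leq L).$$
Along $\sigma'$ we have $2\kappa\leq b\leq1$. So we can choose $\ell$ with $\int u^2b=\zeta$. This $\ell$ is comparable to $\zeta/H^2$, which tends to $0$. With $C$ independent of $\lambda$,
\begin{align*}
\int\dot u^2&=\frac{2H^2}{\ell}\leq\frac{CH^4}{\zeta}\leq\frac{C\lambda^4r}{\mu},\\
\int e^2&\leq\frac{C\nu^2}{H^{2N-4}\zeta}\leq C\Big(\frac hH\Big)^{2N-4}\cE+o(r)=o(\cE').
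\end{align*}
The second line uses \eqref{eq:A}, $A\leq C\zeta$, $\zeta\geq\mu r^3$ and $N\geq3$. The new path therefore has length at most $L+C\lambda^4r/\mu+o(\cE')$. By \eqref{eq:change}, its endpoint differs from $q$ only in $w$, and by $o(t)$. So the endpoint is at distance $o(r)$ from $q$. Since $d_t(p,q)=L+\cE$, the point $a$ of the new path at $\tau=L/2$ satisfies
$$u(a)=\lambda r,\qquad\ex(a)\leq C\lambda^4r/\mu+o(r).$$
Confinement gives $\lambda\leq C'\lambda^4/\mu$, which is false for small $\lambda$. This proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:A}, we get $A=o(r^2\cE')$, $\zeta=o(r^2\cE')$ and $\nu=o(r^{N-1}\cE')$. Since $r\leq\cE'$, inequality \eqref{eq:upper} gives $\cE=o(\cE')$. Thus $\cE'/r\to1$, and so $\zeta=o(r^3)$ and $\nu=o(r^N)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmC}}
\textbf{The limit map.} By (a) and the Arzel\`a-Ascoli argument, we may assume that $\phi$ converges uniformly on $B_0(0,1/6)$ to a map $\phi_0$ which preserves $d_0$. By Lemma \ref{lem:mark}, $\phi_0$ sends points of $\Sigma$ into $\Sigma$. By \eqref{eq:sep}, $w$ is constant along Lipschitz curves in $\Sigma$. Each set $\{u=0,\ w=\mathrm{const}\}$ is an isometric copy of $\bB$. Hence, near the origin of $\bB$,
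$$\phi_0(\,\cdot\,,0,0)=(f(\cdot),0,w_0)$$
for a constant $w_0=(z_0,v_0)$ and a distance preserving map $f$ into $\bB$.

The map $f$ is open, by invariance of domain. It is a Riemannian local isometry on the dense open set where neither $x$ nor $x\circ f$ vanishes. The space $\bB$ is the product of a line and a surface of curvature $-2/x^2$. So $|x\circ f|=|x|$ on this set, and everywhere by continuity. Moreover $f$ preserves the kernel $\R\partial_s$ of the Ricci tensor. On a small box $U=\{0<x<\delta,\ |s|<\delta,\ |y|<\delta\}$, we conclude that
\begin{equation}\label{eq:f}
f(x,s,y)=(\pm x,\ \pm s+s_0,\ \pm y+y_0).
\end{equation}
We take $U$ within distance $1/100$ of the origin. We will prove $s_0=y_0=z_0=v_0=0$. By continuity this gives $\phi_0(0)=0$, which contradicts (c).

\textbf{Triangles.} Geodesics of $\bB$ satisfy $\dot y=\mathrm{const}\cdot x^2$. So a minimiser in a convex ball is a segment as soon as its endpoints have different $y$-coordinates. In a convex ball with closure in $U$ and centre on the $x$-axis, choose a non-degenerate geodesic triangle $\Delta$ with vertices $(x_1,0,\eta)$, $(x_1,0,-\eta)$ and $(x_2,0,0)$. It lies in the plane $s=0$, it is symmetric under $y\mapsto-y$, and its sides are segments. Since $d\theta=-x^{-2}dx\wedge dy$, Stokes' formula gives
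$$\oint_\Delta\theta\neq0,\qquad\oint_\Delta y\,\theta=0.$$
The function $\Psi$ is affine in $y$. So if $\Delta'$ is the image of $\Delta$ under a map $(x,s,y)\mapsto(\pm x,\pm s+s',\pm y+y')$, then
\begin{equation}\label{eq:hol}
\oint_{\Delta'}\Psi(\cdot,w)\,\theta=\pm\Psi(s',y',w)\oint_\Delta\theta.
\end{equation}

Let $s_1,y_1$ be small with $s_1y_1=0$, and let $\Delta_1=\Delta+(0,s_1,y_1)$. Then $\Psi(s_1,y_1,0)=0$. By \eqref{eq:hol}, we can choose sequences $p_1,p_2,p_3\in\Sigma$ over the vertices of $\Delta_1$, with $w(p_i)=O(t)$, so that all three pairs have defect zero. By Proposition \ref{prop:conf}, these pairs are confined.

Let $p_i'$ be obtained from $\phi(p_i)$ by setting $u=0$. By Lemma \ref{lem:mark}, $d_t(p_i',\phi(p_i))=o(r)$. The pairs $(p_i',p_j')$ lie over the sides of $f(\Delta_1)$, and they are confined too. Indeed, suppose $\ex(a')=O(r)$ for such a pair. Then $a'\in B_t(\phi(0),1/3)$. By (b), $a'$ is within $o(r)$ of some $\phi(a)$. By (a), $a\in B_t(0,1/5)$, and its excess for $(p_i,p_j)$ is $\ex(a')+o(r)$. Lemma \ref{lem:mark} then gives
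$$|u(a')|\leq|u(a)|+o(r)\leq C\ex(a')+o(r).$$

By Proposition \ref{prop:conf} again, the three new pairs have defects $(o(r^3),o(r^N))$. The sum of these defects around the triangle is $-t\oint_{f(\Delta_1)}\Psi(\cdot,w_0)\theta$, and $t=r^N$. So the second component of this integral vanishes, and when $N=3$ the first does as well. By \eqref{eq:f} and \eqref{eq:hol},
$$v_0+(s_0\pm s_1)^{N-2}(y_0\pm y_1)+(s_0\pm s_1)^{N-3}z_0=0$$
for all small $s_1,y_1$ with $s_1y_1=0$, and $z_0=0$ if $N=3$.

Taking $s_1=0$ and varying $y_1$ gives $s_0=0$. Taking $y_1=0$ and varying $s_1$ shows that the polynomial $v_0+y_0T^{N-2}+z_0T^{N-3}$ is zero. Hence $y_0=z_0=v_0=0$, both for $N\geq4$ and for $N=3$. This is the required contradiction.\qed

\section{Distance to the set of tangent cones}\label{sec:cones}
\begin{proof}[Proof of Theorem \ref{thmD}]
On $\R^3$, with coordinates $(x,s,y)$, take
$$\partial_x,\qquad\partial_s,\qquad x\partial_y,\qquad g_1(s)\partial_y,\qquad g_2(s)\partial_y.$$
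Here $g_1(s)=\exp(-1/s^2)\sin(1/s)$. The function $g_2$, to be chosen, is smooth, flat at $0$ and positive elsewhere.

\textbf{The tangent cones.} For $\tau=(a,\lambda,b)$ in the unit sphere, let $T_\tau$ be $\R^3$ with the fields $\partial_x$, $\partial_s$, $(a+\lambda x)\partial_y$, $b\partial_y$ and base point $0$. By Proposition \ref{prop:pert}, the unit balls of the spaces $T_\tau$ form a compact family for $d_{GH}$. We claim that it contains the unit ball of every tangent cone.

Let $(x',s',y')$ be a convergent sequence, let $t\to0$, and put $\mu^2=t^2+x'^2+g_1(s')^2+g_2(s')^2$. In the coordinates $(x'+tx,\,s'+ts,\,y'+t\mu y)$, the rescaled fields are
$$\partial_x,\qquad\partial_s,\qquad\mu^{-1}(x'+tx)\partial_y,\qquad\mu^{-1}g_i(s'+ts)\partial_y\quad(i=1,2).$$
Either $\mu$ is bounded below or $s'\to0$. In both cases $t\mu^{-1}g_i'(s'+ts)\to0$ locally uniformly. Along a subsequence, the last three fields therefore tend to $(a+\lambda x)\partial_y$, $b_1\partial_y$ and $b_2\partial_y$. The limit metric is that of $T_\tau$ with $b^2=b_1^2+b_2^2$. Proposition \ref{prop:pert} proves the claim.

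\textbf{Spaces outside the family.} Put $s_k=1/(k\pi)$ and $p_k=(0,s_k,0)$. Then $g_1(s_k)=0$ and $g_1'(s_k)\neq0$. Let $Z_k$ be $\R^3$ with the fields $\partial_x$, $\partial_s$, $x\partial_y$, $g_1'(s_k)s\partial_y$ and base point $0$.

The metrics of $Z_k$ and $T_\tau$ have the form $dx^2+ds^2+F^{-2}dy^2$, and they are Riemannian where $F>0$. About each zero of $F$ the space is self-similar and not flat, so its metric tangent there is not Euclidean. The zero set of $F$ is a line through the base point for $Z_k$. For $T_\tau$ it is a plane or empty. So the pointed unit ball of $Z_k$ is not isometric to that of any $T_\tau$. By compactness, its distance $\kappa_k$ to the family is positive. The number $\kappa_k$ does not depend on $g_2$.

\textbf{The choice of $g_2$.} If the fifth field is omitted, then $B_t(p_k,1)$ converges to the unit ball of $Z_k$ as $t\to0$. Fix $t_k<s_k/20$ for which the distance between these two balls is less than $\kappa_k/4$, and for which $k\varpi(t_k)\leq\kappa_k/2$. By Proposition \ref{prop:pert}, there is $\eps_k>0$ such that restoring the fifth field changes $B_{t_k}(p_k,1)$ by less than $\kappa_k/4$, provided that $\|g_2\|_{C^4([s_k/2,2s_k])}\leq\eps_k$.

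These intervals form a locally finite family in $\R\setminus\{0\}$. So a sum of bump functions with sufficiently small positive coefficients gives a function $g_2$ meeting all the requirements. The ball $B_{t_k}(p_k,1)$ is then at distance at least $\kappa_k/2\geq k\varpi(t_k)$ from the unit ball of every tangent cone.
\end{proof}

\end{document}
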